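\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Int}{int}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim:} {\it #1}\par\smallskip}

\begin{document}

\title[Immersed pants and immersed surfaces]{Pants in non-orientable hyperbolic 3-manifolds, and finiteness for immersed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a two-sided essential thrice-punctured sphere in a non-orientable hyperbolic 3-manifold is homotopic to an embedding, with exactly three exceptions. This extends a theorem of Agol to all hyperbolic 3-manifolds. We also settle Agol's finiteness conjecture for orientable surfaces in hyperbolic 3-manifolds: it holds for the pants and for no other surface of negative Euler characteristic, but it becomes true for all of them if one allows spinning.
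\end{abstract}

\maketitle

\section{Introduction}

An essential pair of pants in an orientable hyperbolic 3-manifold is homotopic to a totally geodesic one \cite{Adams85}. Agol proved that this representative is embedded, unless it is a clasped disk in the Whitehead link complement or in one of its Dehn fillings \cite{Agol}. Yoshida went on to classify unions of embedded pants in orientable manifolds, and observed that other patterns arise without orientability \cite{Yoshida}. We classify the non-embedded two-sided pants in all hyperbolic 3-manifolds (Theorem \ref{pants}). Exactly three new examples appear. Two have a single double arc, and lie in manifolds made from one regular ideal octahedron. The third is the 2-skeleton of the Gieseking manifold, which has a triple arc.

Agol regarded his theorem as the first case of a conjecture \cite[\S5]{Agol}: for each surface $S$ there should be a finite list of $\pi_1$-injective maps $g:S\to N$ to 3-manifolds, such that any $\pi_1$-injective immersion of $S$ in a 3-manifold is one of these maps followed by an embedding of $N$. He singled out hyperbolic targets as the plausible case. We decide this case for every orientable $S$ with $\chi(S)<0$. Finitely many manifolds $N$ do suffice, each with at most $C|\chi(S)|$ tetrahedra for a universal $C$, and finitely many maps suffice up to spinning annuli around tori and Klein bottles in $\partial N$ (Theorem \ref{finite}). For pants no spinning is needed. For every other $S$ it is needed, so the conjecture as stated is false, even for closed surfaces in closed hyperbolic 3-manifolds (Theorem \ref{counter}).

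Spinning, also called wrapping, is a known construction \cite{AC,CL,BBCL}. Han, Rao and Wan use it to find infinitely many surfaces of one genus in a single cusped manifold \cite{HRW}, and our counterexamples rest on the rearranged books of $I$-bundles of Anderson and Canary \cite{AC}. The nearest precedents for Theorem \ref{finite} are the J\o rgensen--Thurston triangulation of the thick part \cite{Th,KR} and the theorems of Agol and Liu \cite{AL,Liu}, which factor homomorphisms through extensions of drilled manifolds. Here the factorization is through a submanifold of the target.

{\bf Notation:} A hyperbolic 3-manifold is a quotient $M=\HH^3/\G$ by a discrete torsion-free group of isometries. It need not be orientable or have finite volume. When we speak of $\partial M$, small disjoint open cusp neighborhoods have been removed. The surface $S$ is compact, connected and orientable, with $\chi(S)<0$. A map $f:(S,\partial S)\to(M,\partial M)$ is {\it essential} if it is $\pi_1$-injective, and {\it two-sided} if $f_\#(\pi_1S)$ preserves orientation, as is automatic for orientable $M$. Homotopies are homotopies of pairs. Since $M$ is aspherical and a parabolic element has only one fixed point, the conjugacy class of $f_\#$ determines the homotopy class of an essential map.

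\section{The pants group}

In Sections 2--4, $S$ is a pair of pants with boundary $c_1\cup c_2\cup c_3$. Put
\[
T_s(z)=z+s,\qquad L_t(z)=\frac{z}{tz+1},\qquad h=L_2,\qquad p=L_2T_{-2}.
\]
With the evident lifts to $\mathrm{SL}_2(\CC)$,
\begin{equation}\label{traces}
\tr(T_sL_t)=2+st,\qquad \tr[T_s,L_t]=2+s^2t^2 .
\end{equation}
Let $G=\langle T_2,L_2\rangle=\langle h,p\rangle$, and let $P\subset\HH^3$ be the plane over $\RR$. If $f:S\to M$ is essential and two-sided, then $f_\#(\pi_1S)$ is conjugate to $G$ \cite[Prop.~2.1]{Agol}. So we always take $G<\G$, and let $f$ be the totally geodesic map $P/G\to M$.

Let $c_1,c_2,c_3$ correspond to the points $0,1,\infty$. The proper simple geodesics in $P/G$ are six arcs $a_{ij}$, $i\le j$, where $a_{ij}$ joins $c_i$ to $c_j$. At most three of them are pairwise disjoint. The arcs $a_{13},a_{23},a_{33}$ lift to $(0,\infty)$, $(1,\infty)$, $(\hf,\infty)$. The ideal quadrilateral $Q=(\infty,0,\hf,1)$ is a fundamental domain for $G$ in $P$, with side pairings $h$ and $p$.

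The group $G$ is normalized by $\PGL_2(\ZZ)$ and by complex conjugation. Hence if $g(z)=w\cdot m(z)$ or $g(z)=w\cdot m(\bar z)$ with $m\in\PGL_2(\ZZ)$, then $gP$ lies over $w\RR$ and
\begin{equation}\label{conj}
gGg^{-1}=\langle T_{2w},L_{2/w}\rangle .
\end{equation}

\begin{lemma}\label{basic}
Let $\G>G$ be discrete and torsion-free.
\begin{enumerate}
\item The stabilizer of $P$ in $\G$ is $G$.
\item No non-trivial element of $\G$ preserves a geodesic joining two parabolic fixed points.
\item No orientation-preserving element of $\G$ has trace in $(-2,2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\G$ acts freely, which gives (3). It also shows that $P/G$ covers the quotient of $P$ by its stabilizer, and the degree is one because $\chi(S)=-1$. An element as in (2) would translate along the geodesic, and in a discrete group such an element cannot share a fixed point with a parabolic.
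\end{proof}

We use Agol's theorem in the following form. Let $W$ be the Whitehead link complement.

\begin{theorem}[{\cite[Theorem 4.1 and \S3]{Agol}}]\label{agol}
If $M$ is orientable and $f$ is not an embedding, then $M$ is $W$ or a Dehn filling of one cusp of $W$, and $f$ is the pants with a single clasp. After relabelling the $c_i$, we have $\G=\langle G,q\rangle$, where $q(z)=w/(z-1)$ for some $w\notin\RR$, and the stabilizer of $\infty$ is $\langle T_2,T_{2w}\rangle$.
\end{theorem}

\section{Two octahedral manifolds}

Let $n=(1+i)/2$. The regular ideal octahedron $O$ with vertices $\infty,0,\hf,1,n,\bar n$ has equator $Q$ and poles $n,\bar n$. Define
\[
g_1(z)=i(\bar z-1),\qquad g_2(z)=\frac{i}{2(\bar z-1)},\qquad \G_k=\langle G,g_k\rangle .
\]

\begin{proposition}\label{oct}
For $k=1,2$, the quotient $M_k=\HH^3/\G_k$ is a non-orientable manifold with fundamental domain $O$. The manifold $M_1$ has three cusps and $M_2$ has two. The pants $P/G\to M_k$ has exactly one double arc, along which $a_{13}$ is identified with $a_{23}$, and it is not homotopic to an embedding.
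\end{proposition}

\begin{proof}
Write $g=g_k$. Substitution shows that the following elements pair the eight faces of $O$, with the vertices in the order given.
\[
\begin{array}{c|c|c}
 & k=1 & k=2\\ \hline
g & (1,\infty,n)\to(0,\infty,\bar n) & (1,\infty,\bar n)\to(\infty,0,\bar n)\\
hg & (1,\infty,\bar n)\to(0,\hf,\bar n) & (1,\infty,n)\to(\hf,0,\bar n)\\
gp^{-1} & (1,\hf,n)\to(0,\infty,n) & (1,\hf,\bar n)\to(\infty,0,n)\\
hgp^{-1} & (1,\hf,\bar n)\to(0,\hf,n) & (1,\hf,n)\to(\hf,0,n)
\end{array}
\]
Each element takes $P$ to a plane perpendicular to $P$ along a side of $Q$. An edge of $O$ lies on only one equator, so none of these elements preserves $O$, and each takes $O$ to a neighboring octahedron.

The four sides of $Q$ form one edge class. The other eight edges form two classes of four. One of the two is
\[
\{(0,n),(0,\bar n),(1,n),(1,\bar n)\}\quad\text{or}\quad
\{(1,\bar n),(\infty,\bar n),(0,\bar n),(\infty,n)\},
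\]
for $k=1$ or $k=2$ respectively. No edge is identified with its reverse, all dihedral angles are $\pi/2$, and the pairings respect the symmetric horospherical sections of $O$. By Poincar\'e's polyhedron theorem they generate a discrete torsion-free group with fundamental domain $O$. This group is $\langle g,h,p\rangle=\G_k$. The vertex classes are $\{\infty,\hf\},\{0,1\},\{n,\bar n\}$ for $k=1$, and $\{\infty,0,\hf,1\},\{n,\bar n\}$ for $k=2$.

The interior of $Q$ lies in the interior of $O$, so the only singularity of the pants is the image of the sides of $Q$. In $M_1$ the curves $c_1,c_2$ cross exactly once, and in $M_2$ the curves $c_2,c_3$ do. No homotopy can make them disjoint.
\end{proof}

Manifolds built from one regular ideal octahedron are tabulated in \cite{Goerner}. We need the following way to recognize these two.

\begin{proposition}\label{maximal}
Let $\G>\G_k$ be discrete and torsion-free. If every $\G$-translate of $P$ which crosses $P$ is a $\G_k$-translate, then $\G=\G_k$.
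\end{proposition}

\begin{proof}
The face pairings take poles to poles. So a component of $\HH^3-\G_kP$ is a union of half-octahedra with a common apex. With the apex at $\infty$, its other ideal points form a square lattice, so it contains no plane. Thus every $\G$-translate of $P$ meets a $\G_k$-translate, and by hypothesis it is then a $\G_k$-translate itself. Now apply Lemma \ref{basic}(1).
\end{proof}

\section{Immersed pants}

\begin{theorem}\label{pants}
Let $f$ be a two-sided essential pants in a hyperbolic 3-manifold $M$, homotoped to be totally geodesic. Then either $f$ is an embedding or, up to isometry and relabelling, one of the following holds.
\begin{enumerate}
\item $M$ is $W$ or a Dehn filling of one cusp of $W$, and $f$ has a single clasp.
\item $M$ is $M_1$ or $M_2$, and $f$ is the pants of Proposition \ref{oct}.
\item $M$ is the Gieseking manifold, and $f(S)$ is the 2-skeleton of its ideal triangulation with one tetrahedron. The arcs $a_{13},a_{23},a_{33}$ all map to the edge.
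\end{enumerate}
All these cases occur, and in none of them is $f$ homotopic to an embedding.
\end{theorem}

\begin{proof}
The orientable case is Theorem \ref{agol}. So assume that $M$ is non-orientable and that $f$ is not an embedding. Let $M^+=\HH^3/\G^+$ be the orientation cover, with deck involution $\tau$. The map $f$ has two lifts $f^+$ and $\tau f^+$. Their images $S_1$ and $S_2$ are distinct by Lemma \ref{basic}(1).

Suppose first that $f^+$ is an embedding.

\claim{The map $f$ has exactly one double arc, and we may assume that it is $f(a_{13})=f(a_{23})$.}

The set $S_1\cap S_2$ is a non-empty union of disjoint proper simple geodesics of $S_1$, so it has at most three components. The involution $\tau$ permutes them and preserves none, by Lemma \ref{basic}(2). So there are two, and $f$ identifies them. In particular $f(\partial S)$ has exactly two crossings, at the ends of the double arc.

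Up to relabelling, the two arcs are $a_{13},a_{23}$ or $a_{13},a_{33}$. In the second case $f(c_3)$ crosses itself once and crosses $f(c_1)$ once. A closed geodesic on a flat torus, annulus or M\"obius band does not cross itself, so both curves lie on a Klein bottle. But two-sided curves on a Klein bottle have even intersection number. This proves the claim.

\smallskip
There is therefore $g\in\G-\G^+$ taking the geodesic $(1,\infty)$ to $(0,\infty)$, and the translates of $P$ which cross $P$ are the $G$-translates of $g^{\pm1}P$. By Proposition \ref{maximal}, conclusion (2) will follow if $g=g_1$ or $g=g_2$. We are free to conjugate $\G$ by $z\mapsto\bar z$.

\claim{If $g(\infty)=\infty$, then we may take $g=g_1$.}

Here $g(z)=u(\bar z-1)$. We have $|u|=1$ because $\infty$ is a parabolic fixed point, and $u\notin\RR$ because $gP\ne P$. Since $g^2=T_{-1-u}$, the group $\G$ contains $T_{1\pm u}$. By (\ref{conj}) it contains $L_{2\bar u}$, and hence $L_{-2(1\pm\bar u)}$. By (\ref{traces}) it has elements of trace $2-2|1\pm u|^2$. The numbers $|1\pm u|^2$ are positive and have sum $4$, and by Lemma \ref{basic}(3) neither is less than $2$. So $u=\pm i$.

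\claim{If $g(\infty)=0$, then we may take $g=g_2$.}

Here $g(z)=w/(\bar z-1)$ with $w\notin\RR$. The two crossings of $f(\partial S)$ are of $c_3$ with $c_1$ and of $c_3$ with $c_2$, so $c_1$ and $c_2$ do not cross. The planes $gP$ and $g^{-1}P$ lie over $w\RR$ and $1+\bar w\RR$, and their cusps at $\infty$ are $c_2$ and $c_1$. These lines are thus parallel, so $w$ is purely imaginary. The element $g^2$ has matrix
\[
\frac1{|w|}\begin{pmatrix} w&-w\\-1&1+\bar w\end{pmatrix},
\]
of trace $1/|w|$, so $|w|\le\hf$. By (\ref{conj}) and (\ref{traces}), $\G$ contains $[T_{2w},L_2]$, of trace $2-16|w|^2$, so $|w|\ge\hf$. Hence $w=\pm i/2$.

\medskip
From now on suppose that $f^+$ is not an embedding. Apply Theorem \ref{agol} to write $\G^+=\langle G,q\rangle$, with $q(z)=w/(z-1)$, and put $\Lambda=\langle T_2,T_{2w}\rangle$.

\claim{The manifold $M^+$ has one cusp, and $w\ne\pm i,\pm i/2$.}

The meridians are the unique shortest slopes on the cusps of $W$ (see \cite{NR}), so any isometry of $W$ extends to $S^3$. The Whitehead link is chiral, so $W$ has no orientation-reversing isometry. Thus $M^+$ is a non-empty filling of $W$. It has one cusp, and its volume is less than $\mathrm{Vol}(W)=v_8$, the volume of $O$ \cite[Theorem 6.5.6]{Th}.

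If $w=\pm i$, then $\G^+<\PGL_2(\ZZ[i])$. If $w=\pm i/2$, the same holds after conjugating by $z\mapsto(1+i)z$. The group $\PGL_2(\ZZ[i])$ preserves a tessellation by regular ideal octahedra (see \cite{Hatcher}). A torsion-free subgroup permutes these freely, so it has covolume at least $v_8$. This proves the claim.

\smallskip
It follows that the stabilizer $\G_\infty$ is a Klein bottle group with translation subgroup $\Lambda$. We now adapt the horoball analysis of \cite[\S4]{Agol}. Lift the maximal cusp to $\HH^3$, and rescale so that the horoball at $\infty$ has height $1$. Let $a$ and $b=a|w|$ be the resulting lengths of the two generators of $\Lambda$. Then $\CC/\Lambda$ has area $A\le ab$.

Before rescaling, the elements $q^{\pm1}$, $h^{\pm1}$, $q^{\pm2}$ send $\infty$ to the points $0$ and $1$, $\pm\hf$, $-w$ and $1+w$. Their lower left entries have modulus $|w|^{-1/2}$, $2$, $|w|^{-1}$. After rescaling, the corresponding horoballs have diameters $ab/4$, $a^2/16$, $b^2/4$. Translating by $\Lambda$, we obtain a tiling of $\CC$ by parallelograms with sides $a/2$ and $b$ such that:
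\begin{itemize}
\item the vertices form two $\Lambda$-orbits, and carry horoballs of diameter $d=ab/4$;
\item the midpoint of each side of length $s$ carries a horoball of diameter $s^2/4$.
\end{itemize}
All diameters are at most $1$, and the centers of distinct horoballs of diameters $d_1,d_2$ are at least $\sqrt{d_1d_2}$ apart.

\claim{We have $ab=4$.}

The $\G_\infty$-orbits of horoballs of a given diameter correspond to oriented geodesics of $M$ from the cusp to itself. By Lemma \ref{basic}(2), reversing the orientation pairs these orbits, as in \cite{Adams87}, and each of them splits into two $\Lambda$-orbits. So the number of $\Lambda$-orbits of any given diameter is a multiple of four.

There are horoballs of diameter $1$, so the density bound for disk packings gives $2\sqrt3\le A\le4d$. If $d<1$, there are at least eight orbits of centers, with mutual distances at least $d$. Then $4\sqrt3\,d^2\le A\le4d$, which contradicts $d\ge\sqrt3/2$.

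\claim{We have $b=1$ and $a=4$.}

The vertices account for only two orbits of horoballs of diameter $1$. So there is such a horoball whose center $y$ is not a vertex. Let $\Pi$ be a closed parallelogram of the tiling containing $y$.

Suppose that $y$ is not the midpoint of a side. Then its distance from the midpoint of a side of length $s$ is at least $s/2$. So $y$ is interior to $\Pi$, and each side subtends an angle at most $\pi/2$ at $y$. These four angles have sum $2\pi$, so all are right angles. Thus $\Pi$ is a rhombus with center $y$, and its side is $\sqrt2$ because $ab=4$. Both half-diagonals are at least $1$, so $\Pi$ is a square. This gives $w=\pm i/2$, which was excluded.

So $y$ is the midpoint of a side, and that side has length $2$. Either $a=4$ and $b=1$, or $a=b=2$. In the latter case the inequality $A\ge2\sqrt3$ puts the angle between the generators of $\Lambda$ in $[\pi/3,2\pi/3]$, so both are shortest vectors. The translation lattice of a Klein bottle is rectangular, and independent shortest vectors in a rectangular lattice are perpendicular. This gives $w=\pm i$, which was also excluded.

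\claim{Conclusion (3) holds.}

The figure-eight knot complement is the only orientable hyperbolic 3-manifold with a maximal cusp containing an essential curve of length $1$ \cite{Adams02}. So it is $M^+$, and $M$ has the volume of a regular ideal tetrahedron. The only non-compact hyperbolic 3-manifold of this volume is the Gieseking manifold \cite{Adams87}.

The horoballs at the ends of $a_{13}$, $a_{23}$ and $a_{33}$ are tangent, since $ab/4=a^2/16=1$. These arcs cut $S$ into two ideal triangles. In the Gieseking manifold, three pairwise tangent horoballs span a face of the triangulation. So both triangles map to faces, and to different faces by Lemma \ref{basic}(1). There are only two faces, which proves the claim.

\medskip
Case (2) occurs by Proposition \ref{oct}. The figure-eight knot complement is a filling of $W$, and its clasped pants projects to a two-sided pants in the Gieseking manifold, so case (3) occurs. This pants is not homotopic to an embedding, because its lift is not.
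\end{proof}

\section{Immersed surfaces}

From now on $S$ is any compact connected orientable surface with $\chi(S)<0$. Let $g:(S,\partial S)\to(N,\partial N)$ be a map to a 3-manifold. Suppose we are given disjoint annuli in $\Int S$, each mapped into a torus or Klein bottle component of $\partial N$. A map which agrees with $g$ off these annuli, and sends each of them into the same component as $g$ does, is obtained from $g$ by {\it spinning}.

We say that $f:S\to M$ {\it factors through} $g$ if it is homotopic to $e\circ g\circ\psi$, where $\psi$ is a homeomorphism of $S$ and $e:N\to M$ is an embedding with $e(g(\partial S))\subset\partial M$.

\begin{theorem}\label{finite}
There is a universal constant $C$ with the following property. For each $S$ there is a finite list of $\pi_1$-injective maps $g_j:(S,\partial S)\to(N_j,\partial N_j)$, where each $N_j$ is a compact 3-manifold triangulated with at most $C|\chi(S)|$ tetrahedra, such that:
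\begin{enumerate}
\item Every essential map $f$ from $S$ to a hyperbolic 3-manifold factors through a map obtained from some $g_j$ by spinning.
\item For each $k$, finitely many of these spun maps suffice for all those $f$ which send no essential non-peripheral simple closed curve to a parabolic or to an $m$th power with $m>k$.
\end{enumerate}
\end{theorem}

The condition in (2) is empty for pants, so Agol's conjecture holds for pants in all hyperbolic 3-manifolds, one-sided pants included. The linear bound has the best possible order: if $f$ is a homotopy equivalence, then $b_1(N_j)\ge b_1(S)$.

\begin{proof}
All implied constants are universal. We write $\chi$ for $|\chi(S)|$, and at first we work in the complete manifold $M$.

\claim{There is a universal $\epsilon>0$ such that $M$ is the union of a submanifold $X$ and disjoint closed sets $V$, each meeting $X$ in $\partial V$, with the following properties. Each $V$ is a cusp neighborhood $\partial V\times[0,\infty)$, or a solid torus or solid Klein bottle about a closed geodesic. The injectivity radius is at least $\epsilon$ within distance $1$ of $X$. Finally, $X$ has a geodesic triangulation in which any set of diameter at most $1$ meets $O(1)$ simplices.}

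By the Margulis lemma, the components of the thin part of the orientation cover are round tubes and horoball quotients. They project to disjoint sets $U\subset M$. Call the distance to $M-U$ the depth. The length of a geodesic loop changes by a bounded factor when its basepoint moves a bounded distance. So there is a universal $\epsilon<1$ such that every point of injectivity radius less than $\epsilon$ has depth more than $4$ in some $U$. Discard each $U$ which has no point of depth $4$.

The set $U'\subset U$ of points of depth at least $2$ is a horoball quotient or a tube of radius at least $2$. Fix a small universal $\delta\ll\epsilon$, and a maximal $\delta$-separated subset of $\partial U'$. Lift $U'$ to $\HH^3$, and intersect its supporting half-spaces at the lifts of these points. The principal curvatures of $\partial U'$ lie in $[\tanh2,\coth2]$. So for small $\delta$ the resulting convex polyhedron lies within distance $1$ of the lift of $U'$, and each face lies within bounded distance of its point of tangency. Let $V$ be its projection, which is radially isotopic to $U'$. Let $X$ be the complement of the interiors of the sets $V$.

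Take the Voronoi decomposition of a maximal $\delta$-separated subset of $M$. The cells meeting $X$ are embedded convex polyhedra of diameter at most $2\delta$ with $O(1)$ faces, and a set of diameter at most $1$ meets $O(1)$ of them. Cut each such cell along the $O(1)$ planes of the faces of sets $V$ which meet it, and keep the pieces lying in $X$. Pass to the common refinement of their boundaries, and cone off first the faces and then the pieces. This proves the claim.

\smallskip
We truncate $M$ so that it meets each cusp $V$ in $\partial V\times[0,1]$.

\claim{After a homotopy there is a subsurface $S_0\subset\Int S$, triangulated with $O(\chi)$ triangles, on which $f$ is a simplicial map to $(X,\partial X)$. Each complementary piece is mapped into a single $V$, and is a disk, an essential annulus, or a collar of a component of $\partial S$. The collars are mapped as products.}

By Thurston's construction of pleated surfaces \cite{Th,CEG}, which does not use an orientation of $M$, we may take $f$ to be $1$-Lipschitz for a complete hyperbolic metric on $\Int S$ of area $2\pi\chi$. (For closed $S$ the construction needs a simple closed curve with non-parabolic image. There is a punctured torus in $S$ on which $f_\#$ preserves orientation. If its curves $x,y,xy,xy^{-1}$ were all parabolic, the trace identities would give $\tr[x,y]=2$, contrary to injectivity and discreteness.)

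Since $f$ is $\pi_1$-injective, the injectivity radius of $S$ is at least $\epsilon$ at points mapped within distance $1$ of $X$. Take the Voronoi decomposition of a maximal $\delta$-separated subset of $\Int S$, and consider the cells whose images come within distance $\hf$ of $X$. Each is a convex polygon with $O(1)$ sides containing a disk of radius $\delta/2$, so there are $O(\chi)$ of them. Triangulate them and straighten $f$ on the triangles, in general position with respect to the triangulation of $X$. This can be done by a homotopy moving points a distance $O(\delta)$, so the rest of $S$ is still mapped outside $X$.

Now $F=f^{-1}(X)$ is a compact subsurface. Each straight triangle meets $O(1)$ simplices of $X$, each in a convex set. So $F$ has a triangulation with $O(\chi)$ triangles, each mapped into a simplex. Move each vertex to a vertex of the smallest simplex containing its image. This homotopes $f|F$ to a simplicial map, keeping $\partial F$ in $\partial X$, and the homotopy extends over the other pieces inside the sets $V$.

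Consider the maximal disks in $S$ bounded by components of $\partial F$. The boundary of such a disk maps to some $\partial V$. Since $\pi_1V$ injects in $\pi_1M$ and $\pi_2M=0$, we may homotope the disk into $V$ rel boundary. Let $S_0$ be the union of the components of $F$ not contained in these disks. Each complementary piece now maps into a single $V$, and either is a disk or has only essential boundary curves. In the second case its fundamental group injects in the virtually abelian group $\pi_1V$, so it is an annulus. The annuli containing the ends of $\Int S$ map to cusps, and we replace them by products. This proves the claim.

\claim{After a further homotopy, $f(S)$ lies in a compact submanifold $N$ with $O(\chi)$ tetrahedra.}

Subdivide $X$ and $S_0$ barycentrically twice, and let $Y$ be the simplicial neighborhood of $f(S_0)$ in $X$. This is a compact 3-manifold with $O(\chi)$ tetrahedra, and it meets $\partial X$ in a subsurface. For each $V$ meeting $Y$, let $n_V$ be the number of triangles of $Y\cap\partial V$ plus the number of edges of $\partial S_0$ mapped to $\partial V$. Then $\sum n_V=O(\chi)$.

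Put $\Sigma_V=\partial V$ if $\partial V$ is compact. Otherwise let $\Sigma_V\subset\partial V$ be a compact annulus or M\"obius band which is a deformation retract and has $Y\cap\partial V$ in its interior. The part of $\Sigma_V$ outside $Y$ has bounded genus and meets $Y$ in $O(n_V)$ edges. Retriangulating it, we extend the triangulation of $Y\cap\partial V$ to a triangulation of $\Sigma_V$ with $O(n_V)$ triangles.

Call $V$ {\it plugged} if it is a solid Klein bottle, or if it is a solid torus and the oriented boundary of some disk or annulus mapped to $V$ is non-zero in $H_1(\partial V)$. Put $R_V=V$ if $V$ is plugged. Otherwise let $R_V$ be a collar $\Sigma_V\times[0,1]\subset V$. Define
\[
N=Y\cup\bigcup_V R_V .
\]

Each disk or annulus mapped to $V$ can be homotoped into $R_V$ rel boundary. This is clear if $V$ is plugged or is a cusp. Let $V$ be an unplugged solid torus. Then the boundary of the piece bounds a singular disk or annulus in $\partial V$. For a disk this suffices, as $V$ is aspherical. The homotopy class rel boundary of an annulus in $V$ is determined by a spanning arc. We can change that arc by any element of $\pi_1V$ by spinning in $\partial V$, since the abelian group $\pi_1\partial V$ maps onto $\pi_1V$.

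It remains to triangulate $R_V$ with $O(n_V)$ tetrahedra, which is immediate for a collar. If $V$ is plugged, we first find an integral 1-cocycle on $\partial V$, of total weight $O(n_V)$, which is dual to a non-zero multiple of the meridian.

If $V$ is a solid torus, the boundary of the given disk or annulus is an edge cycle of length at most $n_V$. It is non-zero in $H_1(\partial V)$ and dies in $V$. Its vertices are interior to $Y\cap\partial V$, so they have bounded valence. Push it off the vertices and count its crossings with the edges.

If $V$ is a solid Klein bottle, represent a generator of $H^1(\partial V;\ZZ)\cong\ZZ$ by a cocycle vanishing on a spanning tree. Its value on any other edge is its value on a simple closed curve, and so is at most $2$ in absolute value.

In both cases the cocycle is dual to an embedded co-oriented normal multicurve with the same weights, and some component of this multicurve is a meridian. Subdivide $\partial V$ along that component. Cone off a meridian disk which it bounds, and then the complementary ball. A collar of $\partial V$ joins the subdivided triangulation to the original one. This uses $O(n_V)$ tetrahedra and proves the claim.

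\claim{Up to homeomorphism, homotopy and spinning, only finitely many maps $S\to N$ arise.}

There are finitely many possibilities for the triangulated manifold $N$ with its pieces $R_V$, for the simplicial map $S_0\to N$, and for the way in which disks, annuli and collars are attached to $S_0$. Fix one. The maps on the collars are determined. So are the maps on the disks, up to homotopy, since each $R_V$ is aspherical.

Let $B$ be one of the annuli, mapped to $R_V$. If $\pi_1R_V\cong\ZZ$, then this group acts simply transitively on the homotopy classes of maps of $B$ rel boundary. A Dehn twist in $B$ acts by the class of the core of $B$, which is non-zero. So there are finitely many classes up to twisting. Otherwise $\Sigma_V\times\{1\}$ is a torus or Klein bottle component of $\partial N$. We homotope $B$ to consist of two product annuli and a middle annulus in this component, and any two such maps differ by spinning. This proves the claim.

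\medskip
Choose one map from each class that arises. It is $\pi_1$-injective, because its composition with an embedding is. This proves (1).

For (2), note that spinning an annulus parallel to $\partial S$ does not change the homotopy class of the map to $M$. Under the hypothesis of (2), every other spun annulus lies in an unplugged solid torus $V$. Its core $\beta\in\pi_1\partial V$ maps to the $m$th power of a generator of $\pi_1V$, where $1\le m\le k$. Spinning is parameterized by $\pi_1\partial V\cong\ZZ^2$. Spinning by the meridian is a homotopy in $M$, and spinning by $\beta$ is a Dehn twist. These two elements generate a subgroup of index $m$, which contains $k!\,\ZZ^2$. So $(k!)^2$ spinnings of each annulus suffice.
\end{proof}

\section{Spinning is necessary}

\begin{theorem}\label{counter}
Suppose that $S$ is not a pair of pants. Then there are essential maps $f_r:S\to Z_r$ to orientable hyperbolic 3-manifolds of finite volume, for all large odd $r$, such that only finitely many of them factor through any given map $g:S\to N$. If $S$ is closed, then so is each $Z_r$.
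\end{theorem}

\begin{proof}
Choose a non-peripheral simple closed curve $\gamma$ which is non-zero in $H_1(S;\ZZ/2)$, and let $S'$ be $S$ cut along $\gamma$. Choose a pseudo-Anosov map $\varphi$ such that $\gamma$ and $\varphi(\gamma)$ fill $S$. Let $Z$ be the mapping torus of $\varphi$, with a copy of $\gamma$ in a fiber drilled out. An essential annulus in $(S\times I)-\gamma$ with boundary in $S\times\partial I$ has boundary curves which can be isotoped off $\gamma$. So an incompressible torus in $Z$, in minimal position, meets another fiber only in peripheral curves, and it is therefore boundary parallel. By Thurston's hyperbolization theorem \cite{Th82}, $Z$ is hyperbolic.

For odd $r$, let $\omega=e^{2\pi i/r}$. The map $\rho(z,t)=(\omega z,t+1)$ generates a free action of $\ZZ/r$ on $D^2\times(\RR/r\ZZ)$. It permutes the $r$ annuli
\[
B_j=[-\omega^j,\omega^j]\times(\RR/r\ZZ),\qquad j\in\ZZ/r,
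\]
whose $2r$ boundary circles are distinct. For each $j$, attach a copy of $S'\times I$ along a neighborhood of $\partial B_j$. Do this equivariantly and orientably, so that $B_j$ and the middle level of $S'\times I$ form a copy $F_j$ of $S$. Call the result $\widehat E$.

The quotient $E=\widehat E/\langle\rho\rangle$ is obtained from $S\times I$ by Dehn surgery on $\gamma$, along a slope which meets the surface framing $r$ times. Glue the two ends of $E$ by $\varphi$ to obtain $Z_r$. This is a Dehn filling of $Z$, so it is hyperbolic for large $r$ \cite{Th}. The surfaces $F_j$ all project to the same map $f_r:S\to Z_r$.

The manifold $\widehat E$ deformation retracts to $\bigcup F_j$, which consists of $r$ copies of $S$ glued along $\gamma$. Hence it retracts to $F_0$. In particular $F_0$ is $\pi_1$-injective in $\widehat E$, and $[\gamma]\ne0$ in $H_1(\widehat E;\ZZ/2)$. The group $\pi_1E$ is the amalgam of $\pi_1S$ with an $r$th root of $\gamma$, so both ends of $E$ are $\pi_1$-injective. Thus $\pi_1E$ injects in $\pi_1Z_r$, and $f_r$ is essential.

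Let $\widehat Z$ be the cover of $Z_r$ with group $\pi_1\widehat E$. It contains $\widehat E$, and the inclusion is a homotopy equivalence.

\claim{If $j\ne0$, then any two maps to $\widehat Z$ homotopic to $F_0$ and $F_j$ have intersecting images.}

A peripheral element of $\pi_1F_j$ fixes exactly one vertex of the Bass--Serre tree of the amalgam $\pi_1\widehat E$, since $\gamma$ is not peripheral. So it does not commute with any conjugate of a peripheral element of $\pi_1F_0$. Hence $\partial F_0$ and $\partial F_j$ lie on different components of $\partial\widehat Z$. The mod 2 intersection class of $F_0$ and $F_j$ in $H_1(\widehat Z;\ZZ/2)$ is therefore a homotopy invariant. The two surfaces meet transversely in $\gamma$, so this class is non-zero. This proves the claim.

\smallskip
Now fix $g:S\to N$. Cover $S$ by connected sets $\sigma_1,\dots,\sigma_v$, so small that whenever $g(\sigma_a)$ meets $g(\sigma_b)$, their union lies in a ball in $N$. The number $v$ depends only on $g$.

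Suppose that $f_r$ is homotopic to $e\circ g\circ\psi$. Lifting the homotopy gives $r$ distinct lifts $G_j:S\to\widehat Z$ of $e\circ g$, with $G_j\circ\psi$ homotopic to $F_j$. By the claim, for each $j\ne0$ there are $a,b$ such that $G_0(\sigma_a)$ meets $G_j(\sigma_b)$. Since $e$ is injective, $g(\sigma_a)$ meets $g(\sigma_b)$. Fix a ball $D$ containing both, depending only on $a$ and $b$. Then $G_j(\sigma_b)$ lies in the lift of $e(D)$ which contains $G_0(\sigma_a)$. This determines $G_j$ on $\sigma_b$, and hence determines $j$. So $r-1\le v^2$.
\end{proof}

\section{Conclusion}

Theorems \ref{finite} and \ref{counter} show that, for hyperbolic targets and orientable surfaces of negative Euler characteristic, Agol's conjecture holds precisely for the pants. If it is read as asking only for finitely many manifolds $N$, then it holds for all these surfaces.

For general targets even that weaker statement fails. Let $\gamma$ be a closed geodesic filling a closed orientable hyperbolic surface $F$, and let $N\subset F\times S^1$ be a compact connected submanifold containing a torus homotopic to $\gamma\times S^1$. In $\HH^2\times\RR$, two lifts of this torus must meet whenever the corresponding lifts of $\gamma$ cross. Since $\gamma$ fills, the preimage of the torus is connected. So $\pi_1N$ maps onto $\pi_1(F\times S^1)$, and $b_1(N)$ is unbounded as the genus of $F$ grows.

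Some cases remain open. We have not classified one-sided pants. Theorem \ref{finite} shows that they factor through a finite list, but they need not be totally geodesic, and the method of Section 4 does not apply to them. We have also not treated non-orientable surfaces $S$. The difficulty there is that a M\"obius band mapped to a Margulis tube cannot always be pushed to the boundary of the tube. Finally, it would be interesting to have the analogue of Theorem \ref{pants} for orbifolds, where the elliptic elements that we used to force rigidity are allowed.

\end{document}
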